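\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Toroidal surgeries and bridge number]{On toroidal surgeries and the bridge number of hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible manifold obtained by Dehn surgery on a hyperbolic knot of bridge number $b$ contains only $O((\log b)^2)$ disjoint, mutually non-parallel incompressible tori.
The same bound holds for the number of its JSJ pieces and, if it is Seifert fibered, for the number of its exceptional fibers.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

For a hyperbolic knot $K$ in $S^3$, write $E(K)=S^3-\mathrm{Int}\,N(K)$, and write $K(\gamma)$ for the result of Dehn surgery along a slope $\gamma$.
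A non-hyperbolic $K(\gamma)$ is reducible, Seifert fibered or toroidal, and the Cabling Conjecture predicts that the first case never occurs.
Toroidal surgeries are well understood when a large distance between slopes is available.
Gordon and Luecke \cite{GL3} classified the non-integral ones.
Teragaito \cite{T} found all knots with two toroidal slopes at distance $5$, and Gordon and Wu \cite{GW} extended this to distance $4$.

Much less is known about a single integral toroidal surgery, even about the size of the manifold it produces.
Let $n(K,\gamma)$ be the largest number of disjoint, mutually non-parallel incompressible tori in $K(\gamma)$.
Motegi asked whether the number of JSJ pieces of $K(\gamma)$ has a universal bound, and the same question is asked for $n(K,\gamma)$ (see \cite{ARR,ET}).
Examples with five tori are given in \cite{ET}.
For tori that meet the core of the surgery once, Tsutsumi \cite{Ts} obtained the bound $7$, and Valdez-S\'anchez \cite{V} lowered it to $5$.
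For nested tori that meet the core twice, Aranda, Ram\'{\i}rez-Losada and Rodr\'{\i}guez-Viorato \cite{ARR} obtained the bound $6$.
However, the number of intersections with the core can be arbitrarily large \cite{O,T2}.

The general bounds in terms of $K$ that we know of are linear.
If $K$ has bridge number $b$, then $K(\gamma)$ has Heegaard genus at most $b$, so the work of Scharlemann and Schultens \cite{SS} bounds $n(K,\gamma)$ by a linear function of $b$.
For satellite knots this is the right order.
Indeed, a sum of $m\ge 3$ two-bridge knots has bridge number $m+1$, and each of its non-trivial surgeries contains $m$ such tori.
We show that hyperbolic knots behave quite differently.
All logarithms are natural.

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic knot in $S^3$ with bridge number $b$.
If $K(\gamma)$ is irreducible, then
\[
n(K,\gamma)\le 5500\,(1+15\log 6b)^2 .
\]
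If $E(K)$ contains an essential planar surface with $2m$ meridional boundary components, then the same inequality holds with $m$ in place of $b$.
\end{theorem}

Nothing is assumed about the slope, the genus of $K$, the arrangement of the tori, or how often they meet the core.
Theorem \ref{thm:main} will be deduced from the next result.

\begin{theorem}\label{thm:subgroup}
Let $K$, $\gamma$ and $b$ be as in Theorem \ref{thm:main}.
Given any family of disjoint incompressible tori in $K(\gamma)$, there is a subgroup of $\pi_1K(\gamma)$, generated by at most $44\,(1+15\log 6b)^2$ elements, that contains a conjugate of the fundamental group of each torus.
Again $b$ can be replaced by $m$.
\end{theorem}

It is expected that a Seifert fibered surgery on a hyperbolic knot has at most three exceptional fibers, but we know of no universal bound for their number.
Theorem \ref{thm:main} applies to this problem as well.

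\begin{corollary}\label{cor:main}
Let $K$ be a hyperbolic knot with $K(\gamma)$ irreducible.
Suppose that $K(\gamma)$ has $f$ JSJ pieces, or is Seifert fibered with $f$ exceptional fibers.
Then the bridge number of $K$ is at least $\exp(\sqrt{f}/4500)$.
\end{corollary}

\begin{proof}
In the first case $n(K,\gamma)\ge f-1$.
In the second case, take nested disks in the base orbifold containing $2,3,\dots,f-2$ cone points.
The vertical tori over their boundaries show that $n(K,\gamma)\ge f-3$.
Since $b\ge 2$, we have $1+15\log 6b\le 56\log b$.
Thus Theorem \ref{thm:main} gives $f\le 2\cdot 10^7(\log b)^2$.
\end{proof}

We do not answer Motegi's question.
Theorem \ref{thm:main} shows that a negative answer would require knots whose bridge numbers grow faster than every power of the number of tori.
The result is asymptotic: the constants are crude, and they improve on the linear bound only for very large $b$.

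As in \cite{GL2}, we study the graphs of intersection between the tori and a level sphere for $K$.
We do not look for a particular configuration in these graphs.
Instead, we enlarge a neighborhood of $\partial E(K)$ step by step along their edges and faces, and keep track of the rank of its fundamental group.
The main combinatorial theorem of \cite{GL1} implies that each step removes a definite fraction of the parallel families of edges on the sphere.
The procedure is modelled on Stallings' folding \cite{St}, and the simultaneous treatment of disks and annuli resembles the tree contraction of Miller and Reif \cite{MR}.

Section \ref{sec:prelim} sets up the graphs, and Sections \ref{sec:sat} and \ref{sec:annuli} provide the tools for the enlargement.
Section \ref{sec:disk} describes one step, and Section \ref{sec:nodisk} treats the final stage and proves Theorem \ref{thm:subgroup}.
In Section \ref{sec:count} we count the tori by means of Weidmann's acylindrical accessibility theorem \cite{We}.

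%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is hyperbolic, $M=E(K)$, and $N=K(\gamma)=M\cup V$ is irreducible, where $V$ is the attached solid torus.
Let $\widehat{T}\subset N$ be a non-empty union of disjoint incompressible tori.
Then $\gamma$ is not the meridian; let $\Delta\ge 1$ be its distance from the meridian.

Isotope $\widehat{T}$ so that it meets $V$ in meridian disks, as few as possible, and put $T=\widehat{T}\cap M$.
Since $M$ is atoroidal, every component of $\widehat{T}$ meets $V$.
By minimality and the irreducibility of $N$, the surface $T$ is incompressible in $M$.
It has no annulus component and $\partial M$ is a torus, so it is also boundary-incompressible.

\begin{lemma}\label{lem:sphere}
There is a sphere $\widehat{Q}\subset S^3$, meeting $N(K)$ in $q$ meridian disks with $2\le q\le 2b$, such that, after an isotopy of $T$, the surface $Q=\widehat{Q}\cap M$ is transverse to $T$ and the following hold.
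\begin{itemize}
\item[(1)] Each component of $\partial Q$ meets each component of $\partial T$ in $\Delta$ points.
\item[(2)] No arc of $Q\cap T$ is boundary-parallel in $T$.
\item[(3)] No circle of $Q\cap T$ bounds a disk in $Q$.
\end{itemize}
If $M$ contains an essential planar surface with $2m$ meridional boundary components, then we can instead take $q=2m$.
\end{lemma}

\begin{proof}
Put $K$ in thin position.
By \cite[Lemma 4.4]{Ga} (see also \cite[Section 2]{GL2}), some level sphere meeting $K$ satisfies (1) and (2).
A presentation of $K$ with a level of $q$ points has width at least $2+4+\dots+q+\dots+4+2=q^2/2$.
A $b$-bridge presentation has width $2b^2$.
Hence $q\le 2b$.
For an essential planar surface, (1) and (2) hold once its intersection with $T$ is minimized.

A circle of $Q\cap T$ that bounds a disk in $Q$ also bounds one in $T$.
Such circles are removed by the usual innermost disk isotopy, which does not affect the arcs.
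\end{proof}

We obtain graphs $G_Q$ on $\widehat{Q}$ and $G_T$ on $\widehat{T}$.
Their vertices are the meridian disks, and their common edges are the arcs of $Q\cap T$.
The circles of $Q\cap T$ are not part of the graphs.
A \textit{side} of a face is an occurrence of an edge in its boundary, so an edge may give two sides of one face.
By Lemma \ref{lem:sphere}(3), all circles of $Q\cap T$ lie in non-disk faces of $G_Q$.

\begin{lemma}\label{lem:edge}
\begin{itemize}
\item[(1)] No edge is homotopic in $M$, relative to its endpoints, to a path in $\partial M$.
\item[(2)] Every disk face of either graph has at least two sides.
\item[(3)] $Q$ is not an annulus.
\end{itemize}
\end{lemma}

\begin{proof}
The double of $T$ is incompressible in the double of $M$, and the double of an edge is essential on it.
So this loop is not null-homotopic, which gives (1).
Every vertex is incident to an edge, so (2) follows from (1).
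A meridional annulus in $M$ is boundary-parallel, so (3) also follows from (1).
\end{proof}

The only deep fact about the graphs that we use is the following.
The surfaces in it need not be incompressible.

\begin{theorem}[{Gordon--Luecke \cite[Proposition 2]{GL1}}]\label{thm:GL}
Let $P'$ and $Q'$ be planar surfaces properly embedded in $M$, where $\partial P'$ consists of curves of slope $\gamma$ and $\partial Q'$ consists of meridians.
Suppose that they meet transversely, that each component of $\partial P'$ meets each component of $\partial Q'$ in $\Delta$ points, and that no arc of $P'\cap Q'$ is boundary-parallel in $P'$ or in $Q'$.
Then $K(\gamma)$ has a lens space summand.
\end{theorem}

We need a version for disks.

\begin{lemma}\label{lem:disks}
There is no pair of disks $D\subset S^3$ and $P\subset N$ with the following properties.
\begin{itemize}
\item[(1)] $D\cap N(K)$ is a non-empty union of vertices of $G_Q$ in $\mathrm{Int}\,D$, and $P\cap V$ is a non-empty union of vertices of $G_T$ in $\mathrm{Int}\,P$.
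\item[(2)] In $M$, the disks meet transversely in a union of edges.
\item[(3)] $\partial D\cap P=D\cap\partial P=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that there is such a pair.
Take thin product neighborhoods of $D$ in $S^3$ and of $P$ in $N$.
Their boundaries are spheres, which meet $M$ in planar surfaces $Q'$ and $P'$.
By (2) and (3), $P'\cap Q'$ consists of four parallel copies of each edge in $D\cap P$.
By Lemma \ref{lem:edge}(1), none of these arcs is boundary-parallel in $P'$ or $Q'$.
Hence $N$ has a lens space summand by Theorem \ref{thm:GL}.
But $N$ is irreducible and contains an incompressible torus.
\end{proof}

Every closed connected surface in $\mathrm{Int}\,M\subset S^3$ separates $M$.
Its \textit{inside} is the closure of the component not containing $\partial M$.

\begin{lemma}\label{lem:torus}
Let $Z$ be the inside of a compressible torus in $\mathrm{Int}\,M$.
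Then $\pi_1Z$ has cyclic image in $\pi_1M$.
Moreover, every path in $Z$ with endpoints on $\partial Z$ is homotopic in $M$, relative to its endpoints, to a path in $\partial Z$.
\end{lemma}

\begin{proof}
Since $M$ is irreducible, $Z$ is a solid torus or lies in a ball in $M$.
Both statements are clear in either case.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Saturated sets of edges}\label{sec:sat}

Let $A$ be a set of edges.
An edge not in $A$ is said to be \textit{free}, and so is a side given by such an edge.
We say that $A$ is \textit{saturated} if no disk face of $G_Q$ or $G_T$ has exactly one free side.
The empty set is saturated by Lemma \ref{lem:edge}(2).
In the rest of this section, $A$ is saturated.

A disk face is \textit{full} if it has no free side, and it is a \textit{bigon} if it has exactly two free sides.
Take a regular neighborhood in $\widehat{Q}$ of the union of the vertices, the edges in $A$, and the full faces of $G_Q$.
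Its components are called \textit{clusters}.
The same construction for $G_T$ gives subsurfaces of $\widehat{T}$, called \textit{patches}.

In each graph, consider the equivalence relation on free edges generated by being the two free sides of a bigon.
Its classes are called \textit{bands}.
Outside the clusters (or patches), the edges of a band and the bigons between them form either a rectangle, which may be a single arc, or an annulus.
We call the band \textit{linear} or \textit{cyclic} accordingly.
A band meets at most two clusters (or patches).
Each boundary circle of the annulus of a cyclic band is a whole boundary circle of a cluster (or patch), and no other band meets that circle.

If $A\subset A'$ and $A'$ is saturated, then each band for $A$ is either contained in $A'$ or disjoint from $A'$.
In the second case it is contained in a single band for $A'$.

\begin{lemma}\label{lem:euler}
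Let $\Sigma=\widehat{Q}$ or $\widehat{T}$, and let $B$ range over the clusters or the patches, respectively.
Then the number of linear bands on $\Sigma$ is at most
\[
3\Bigl(\sum_B\chi(B)-\chi(\Sigma)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $f$ range over the faces that are neither full nor bigons, and let $s$ be the total number of their free sides.
There are $s/2$ linear bands, and the number of free edges exceeds the number of bigons by $s/2$.
Hence
\begin{equation}\label{eq:euler}
\chi(\Sigma)=\sum_B\chi(B)-\frac{s}{2}+\sum_f\chi(f).
\end{equation}
If $f$ is a disk, then it has at least three free sides, and otherwise $\chi(f)\le 0$.
Thus $\sum_f\chi(f)\le s/3$, and the lemma follows.
\end{proof}

Let $X_A\subset M$ be the union of $\partial M$, the edges in $A$, and the full faces of both graphs.
The interior of a disk face of $G_Q$ is disjoint from $T$, so $X_A$ is a connected embedded $2$-complex.
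Let $U_A$ be a regular neighborhood of $X_A$ in $M$, and let $F_A$ be its frontier, which is a closed surface.
We choose $U_A$ so that $T\cap U_A$ is the union of the punctured patches.
Similarly, $Q\cap U_A$ is the union of the punctured clusters and of annular neighborhoods of those circles of $Q\cap T$ that lie in full faces of $G_T$.
These annuli lie in non-disk faces of $G_Q$ and are disjoint from the clusters.

The boundary circles of clusters and patches lie on $F_A$.
Such a circle is said to be \textit{essential} if it bounds no disk in $F_A$.

\begin{lemma}\label{lem:essential}
Every boundary circle of a patch is essential.
\end{lemma}

\begin{proof}
If not, the circle bounds a disk $E$ in $T$, because $T$ is incompressible.
Since $E$ contains no vertex, it is a component of the complement of the patches.
If $E$ meets no free edge, then it lies in a full face, which is contained in a patch.
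Otherwise an outermost free edge in $E$ cuts off a disk face with exactly one free side.
Both are impossible.
\end{proof}

A boundary circle of a cluster can be inessential, because $Q$ may be compressible.
We say that a cluster is \textit{active} if it is a disk, or if it is an annulus with an inessential boundary circle.

\begin{lemma}\label{lem:key}
Suppose that a patch $P$ is a disk.
Then no cluster is the whole sphere $\widehat{Q}$, and for every active cluster $B$ there is a free edge that meets both $B$ and $P$.
\end{lemma}

\begin{proof}
Let $B$ be an active cluster or the whole sphere, and suppose that no free edge meets both $B$ and $P$.
This is automatic if $B$ is the whole sphere.
Then $\partial B\cap\partial P=\emptyset$, and $B\cap P\cap M$ is a union of edges in $A$.

If $B$ is a disk, put $D=B$.
If $B$ is the whole sphere, let $D$ be the complement in $B$ of a small open disk in $Q-T$.
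If $B$ is an annulus, let $E\subset F_A$ be innermost among the disks bounded by a component of $\partial B$, and put $D=B\cup E$.
In this last case $\partial P$ is disjoint from $\partial E$ and is essential by Lemma \ref{lem:essential}.
So $P\cap E=\partial P\cap E=\emptyset$.

In each case, the disks $D$ and $P$ contradict Lemma \ref{lem:disks}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adding annuli}\label{sec:annuli}

Let $X\subset M$ be a connected compact polyhedron containing $\partial M$.
We attach two numbers to it.
Let $\rho(X)$ be the least number of generators of a subgroup of $\pi_1M$ that contains the image of $\pi_1X$.
Let
\[
\kappa(X)=\sum_F\max\{0,-\chi(F)\},
\]
where $F$ ranges over the components of the frontier of a regular neighborhood of $X$.
We write $\rho(A)=\rho(X_A)$ and $\kappa(A)=\kappa(X_A)$.
Thus $\rho(\emptyset)=2$ and $\kappa(\emptyset)=0$.

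Attaching a $1$-handle to the neighborhood increases $\rho$ by at most $1$ and $\kappa$ by at most $2$.
Attaching a $2$-handle increases neither.
The next lemma shows that the cost of attaching a family of annuli does not depend on their number.

\begin{lemma}\label{lem:annuli}
Let $A$ be a non-empty saturated set.
Let $\mathcal{A}$ be a union of disjoint annuli, properly embedded in $W=\mathrm{cl}(M-U_A)$, whose boundary circles are all essential on $F_A$.
Then
\[
\kappa(U_A\cup\mathcal{A})=\kappa(A),\qquad \rho(U_A\cup\mathcal{A})\le\rho(A)+3\kappa(A).
\]
\end{lemma}

\begin{proof}
The new frontier is obtained by cutting $F_A$ along $\partial\mathcal{A}$ and gluing in annuli.
This preserves the Euler characteristic.
It creates no sphere, since the circles are essential.
The first statement follows.

Since $U_A$ is connected, each component of $W$ is the inside of a single component of $F_A$.
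No component of $F_A$ is a torus parallel to $\partial M$.
For otherwise $U_A$ would lie in a collar of $\partial M$, and an edge in $A$ would contradict Lemma \ref{lem:edge}(1).
So every torus component of $F_A$ is compressible in $M$.
By Lemma \ref{lem:torus}, adding its inside to $U_A$ does not change the image of the fundamental group.
We may therefore assume that $\partial\mathcal{A}$ lies on components of $F_A$ of genus at least two.

The circles of $\partial\mathcal{A}$ then fall into at most $3\kappa(A)/2$ parallelism classes on $F_A$.
For each class, choose an annulus on $F_A$ containing all of its circles, and make these annuli disjoint.
Let $Y$ be the union of $\mathcal{A}$ and the chosen annuli.
Each component $Y_i$ of $Y$ is a circle bundle over a graph.
Let $c$ be a fiber.

We claim that $\pi_1Y_i$ has abelian image in $\pi_1M$.
If $c$ is non-trivial in $\pi_1M$, then the image normalizes $\langle c\rangle$.
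The normalizer of a non-trivial cyclic subgroup of $\pi_1M$ is abelian, because $M$ is hyperbolic and orientable.
Suppose next that $c$ is trivial in $\pi_1M$.
A regular neighborhood of $Y_i$ is a circle bundle over a surface with boundary, and one of its boundary tori has $Y_i$ in its inside.
This torus contains a fiber, so it is compressible.
Thus the image is cyclic by Lemma \ref{lem:torus}, and the claim is proved.

In particular, the image of $\pi_1Y_i$ is generated by two elements.
If $Y_i$ contains $k_i$ of the chosen annuli, then $Y_i\cap U_A$ has $k_i$ components.
Hence adding $Y_i$ to $U_A$ requires at most $2+(k_i-1)\le 2k_i$ further generators.
Since $\sum_i k_i\le 3\kappa(A)/2$, the second statement follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case that some patch is a disk}\label{sec:disk}

For a saturated set $A$, let $\beta(A)$ be the number of bands of $G_Q$.
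This section is devoted to the following step.

\begin{proposition}\label{prop:step}
Let $A$ be a saturated set for which some patch is a disk.
Then $\beta(A)\ge 1$, and there is a saturated set $A'\supset A$ such that
\[
\beta(A')\le\tfrac{14}{15}\,\beta(A),\qquad
\kappa(A')\le\kappa(A)+12,\qquad
\rho(A')\le\rho(A)+3\kappa(A)+6 .
\]
\end{proposition}

We say that a cyclic band of $G_Q$ is \textit{essential} if both boundary circles of its annulus are essential.
Let $c$ be the number of these bands, and let $a$ be the number of active clusters.

\begin{lemma}\label{lem:bands}
$1\le\beta(A)\le 7a+c$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:key}, every cluster is a planar surface with non-empty boundary.
Let $d\le a$ be the number of disk clusters.
Lemma \ref{lem:euler} gives $\sum_B\chi(B)\ge 2$.
In particular $d\ge 2$, so there is a free edge by Lemma \ref{lem:key}, and $\beta(A)\ge 1$.
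Lemma \ref{lem:euler} also shows that there are at most $3d$ linear bands.

It remains to count the cyclic bands that are not essential.
Each of them contains an inessential boundary circle of a cluster, and different bands contain different circles.
The active clusters have $d+2(a-d)$ boundary circles in total.
Any other cluster $B$ with an inessential boundary circle has $\chi(B)<0$, and so it has $2-\chi(B)\le 3|\chi(B)|$ boundary circles.
The sum of $|\chi(B)|$ over these clusters is at most $d$, since $\sum_B\chi(B)>0$.
Hence there are at most $2a+2d\le 4a$ such bands, and $\beta(A)\le 3d+4a+c\le 7a+c$.
\end{proof}

\begin{lemma}\label{lem:six}
Some disk patch meets at most six bands of $G_T$.
\end{lemma}

\begin{proof}
A disk patch that meets a cyclic band meets no other band.
So assume that the disk patches meet only linear bands.
If there are $p\ge 1$ disk patches, then there are at most $3p$ linear bands by Lemma \ref{lem:euler}.
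Each of them meets at most two patches, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $P$ be a patch given by Lemma \ref{lem:six}.
We enlarge $X_A$ in three stages.

First, add the edges and bigons of all essential cyclic bands of $G_Q$.
If $A=\emptyset$, then there is nothing to add, since a cyclic band would force $Q$ to be an annulus.
Otherwise Lemma \ref{lem:annuli} applies to the annuli of these bands.
Thus $\kappa$ is unchanged, and $\rho$ increases by at most $3\kappa(A)$.

Second, from each band of $G_T$ that meets $P$, add one edge, unless that edge is already present.
This attaches at most six $1$-handles.
So $\kappa$ increases by at most $12$, and $\rho$ by at most $6$.

Third, repeat the following two moves for as long as possible, using disk faces of either graph.
\begin{itemize}
\item[(i)] Add a disk face all of whose sides are present.
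\item[(ii)] Add a disk face with exactly one missing side, together with that edge.
\end{itemize}
The interior of each added face is disjoint from the complex already built.
Move (i) attaches a $2$-handle, and move (ii) does not change the regular neighborhood up to isotopy.
So neither $\kappa$ nor $\rho$ increases.
The result is $X_{A'}$ for a saturated set $A'$, and we have the stated bounds on $\kappa(A')$ and $\rho(A')$.

Since $A'$ is saturated, it contains every band of $G_T$ for $A$ that meets $P$.
By Lemma \ref{lem:key}, each active cluster for $A$ therefore meets an edge in $A'-A$.
The whole band of $G_Q$ containing that edge lies in $A'$.
As a band meets at most two clusters, at least $a/2$ bands of $G_Q$ lie in $A'$.
The $c$ essential cyclic bands also lie in $A'$.
By Lemma \ref{lem:bands},
\[
\max\{a/2,\,c\}\ge\frac{7a+c}{15}\ge\frac{\beta(A)}{15}.
\]
Each band for $A'$ contains at least one of the remaining bands for $A$.
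Hence $\beta(A')\le\frac{14}{15}\beta(A)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case that no patch is a disk}\label{sec:nodisk}

When the process of Section \ref{sec:disk} stops, one more family of annuli supplies all of $T$.

\begin{lemma}\label{lem:last}
Let $A$ be a saturated set for which no patch is a disk.
Then
\[
\rho(U_A\cup T)\le\rho(A)+3\kappa(A).
\]
\end{lemma}

\begin{proof}
The patches for the empty set are disks, so $A\ne\emptyset$.
Every patch $B$ has $\chi(B)\le 0$, and $\chi(\widehat{T})=0$.
By Lemma \ref{lem:euler}, $G_T$ has no linear band.
Thus $s=0$ in \eqref{eq:euler}, and every face $f$ occurring there is a non-disk face without free sides.
All terms on the right of \eqref{eq:euler} are non-positive, so these faces are annuli.

Hence each component of $\mathrm{cl}(T-U_A)$ is the annulus of a cyclic band, or an annulus in a face without free sides.
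The boundary circles of these annuli are essential by Lemma \ref{lem:essential}.
The result follows from Lemma \ref{lem:annuli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subgroup}]
Let $\widehat{T}$ be the union of the given tori, and choose $\widehat{Q}$ as in Lemma \ref{lem:sphere}.
Put $A_0=\emptyset$.
Its clusters are $q$ disks, and $G_Q$ has no cyclic band by Lemma \ref{lem:edge}(3).
So $\beta(A_0)\le 3q$ by Lemma \ref{lem:euler}.

As long as some patch for $A_j$ is a disk, let $A_{j+1}$ be the set given by Proposition \ref{prop:step}.
For such $j$,
\[
1\le\beta(A_j)\le 3q\,(14/15)^j\le 3q\,e^{-j/15}.
\]
Therefore we reach a set $A_\ell$ with no disk patch, where $1\le\ell\le 1+15\log 3q$.
By induction, $\kappa(A_j)\le 12j$ and $\rho(A_j)\le 2+18j(j-1)+6j$.
Lemma \ref{lem:last} now gives
\[
\rho(U_{A_\ell}\cup T)\le 2+18\ell^2+24\ell\le 44\,\ell^2 .
\]

Thus some subgroup of $\pi_1M$ with at most $44\ell^2$ generators contains a conjugate of the fundamental group of each component of $T$.
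The fundamental group of a punctured torus maps onto that of the torus.
Hence the image of this subgroup in $\pi_1N$ has the required property.
Finally, $q\le 2b$, or $q=2m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting the tori}\label{sec:count}

It remains to bound the number of tori by the number of generators.
We use the following theorem.

\begin{theorem}[{Weidmann \cite[Theorem 2]{We}}]\label{thm:weidmann}
Let $G$ be a non-cyclic, freely indecomposable group generated by $r$ elements.
Suppose that $G$ acts minimally on a simplicial tree, and that no non-trivial element fixes a segment of length greater than $k$.
Then the quotient graph has at most $1+2k(r-1)$ vertices.
\end{theorem}

Weidmann used it to bound the number of JSJ pieces.
We need a variant that allows boundary and also counts the vertical tori in Seifert pieces.

\begin{lemma}\label{lem:rank}
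Let $C$ be a compact, connected, orientable, irreducible $3$-manifold whose fundamental group is generated by $r$ elements.
If $C$ contains $n$ disjoint, mutually non-parallel incompressible tori, then $n\le 124r$.
\end{lemma}

\begin{proof}
Compressing disks for $\partial C$ can be made disjoint from the tori.
Cutting along such disks and using Grushko's theorem, we may assume that $\partial C$ is incompressible and $n\ge 1$.
Then $\pi_1C$ is non-cyclic and freely indecomposable.
If $\pi_1C$ is virtually solvable, then any incompressible torus cuts $C$ into $I$-bundles over the torus or the Klein bottle, and $n=1$.
So assume that it is not.

Let $J$ be the family of JSJ tori of $C$, a minimal family that cuts $C$ into atoroidal and Seifert fibered pieces \cite{JS,Jo}.
The group $\pi_1C$ acts minimally on the associated tree.
We check that no element $g\ne 1$ fixes a segment of length $5$.

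Call a piece \textit{special} if it is the twisted $I$-bundle over the Klein bottle.
If $g$ fixes two edges at a vertex, then the corresponding piece contains an essential annulus with both ends on boundary tori.
So it is Seifert fibered, and $g$ is a power of its regular fiber unless the piece is special.
Consider the four interior vertices of a fixed segment of length $5$.
Two adjacent ones cannot both be non-special, since their fibers would agree, contrary to the minimality of $J$.
They cannot both be special, since $\pi_1C$ is not virtually solvable.
Hence one of them is special and lies between two non-special ones.
These two neighbors are exchanged by an element of the special vertex group.
So their fiber slope is invariant under this element, and it is the fiber slope of one of the two Seifert fibrations of the special piece.
This again contradicts the minimality of $J$.

By Theorem \ref{thm:weidmann} with $k=4$, there are at most $8r$ pieces.
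The dual graph has first Betti number at most $r$, so $|J|\le 9r$.
Also, $\partial C$ contains at most $r$ tori.
Our $n$ tori can be isotoped off $J$.
Each of them is then parallel to a torus of $J$ or of $\partial C$, or is a vertical torus in a Seifert piece that is not boundary-parallel in that piece.

For a Seifert piece $C_v$, let $f_v$ be its number of exceptional fibers, and let $h_v$ be the first Betti number modulo $2$ of its base surface.
An Euler characteristic count in the base, with the cone points removed, shows that $C_v$ contains at most $3(h_v+f_v)$ of the tori of the last kind.
By the Mayer--Vietoris sequence,
\[
\sum_v h_v\le\sum_v b_1(C_v;\mathbb{Z}/2)\le b_1(C;\mathbb{Z}/2)+2|J|\le 19r .
\]

In the base of each Seifert piece, choose $\lfloor f_v/3\rfloor$ disjoint disks, each containing exactly three cone points.
Collapse to a point the complement in $C$ of the interiors of their preimages.
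This gives an epimorphism from $\pi_1C$ onto a free product of non-trivial triangle groups, one for each disk.
By Grushko's theorem there are at most $r$ disks in all.
Hence $\sum_v f_v\le 3r+2\cdot 8r=19r$.
Altogether,
\[
n\le 9r+r+3(19r+19r)=124r. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\widehat{T}_1,\dots,\widehat{T}_n$ be disjoint, mutually non-parallel incompressible tori in $N$, where $n=n(K,\gamma)\ge 1$.
By \cite{Wa}, no two of them are homotopic, and the universal cover of $N$ is $\mathbb{R}^3$.
Let $H\subset\pi_1N$ be the subgroup given by Theorem \ref{thm:subgroup}, with $r$ generators, and let $\widetilde{N}$ be the corresponding cover of $N$.
Then $\widetilde{N}$ is irreducible, and each $\widehat{T}_i$ has a homeomorphic lift to $\widetilde{N}$.
These lifts are disjoint, incompressible and mutually non-homotopic.

Cut $\widetilde{N}$ along the lifts.
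The resulting pieces have finitely generated fundamental groups, because $H$ and the torus groups are finitely generated.
By \cite{Mc}, each piece has a compact core containing its boundary tori.
Glue these cores together and fill their boundary spheres with balls.
We obtain a compact, orientable, irreducible $3$-manifold $C\subset\widetilde{N}$ with $\pi_1C=H$, which contains $n$ disjoint, mutually non-parallel incompressible tori.
By Lemma \ref{lem:rank},
\[
n\le 124r\le 124\cdot 44\,(1+15\log 6b)^2\le 5500\,(1+15\log 6b)^2 .
\]
The same argument applies with $m$ in place of $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
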